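\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\dX}{{\partial X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bX}{\mathbb{X}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\st}[1]{\bigskip{\bf #1}}

\title[Singular acoustic boundary conditions]{Wave equations with singular acoustic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Operator matrices, strongly continuous groups, acoustic boundary conditions, Sobolev multipliers.}
\subjclass[2020]{47D06, 47D09, 35L20}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the well-posedness of the wave equation with acoustic boundary conditions, for arbitrary measurable real coefficients on Lipschitz domains of $\R^n$. The criterion extends to a complex density-to-mass ratio if the boundary is $C^{1,1}$ and $n\le3$, and we find the optimal Lebesgue class for this ratio in every dimension. Counterexamples show that the extension fails on Lipschitz domains for all $n\ge2$, and on smooth convex domains for $n\ge10$.
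\end{abstract}

\maketitle

\section{Introduction}

A wall that yields to the sound pressure can be modelled by attaching an oscillator to each of its points. This leads to the wave equation with {\sl acoustic} boundary conditions
\begin{equation}\tag{ABC}
\left\{
\begin{array}{rcll}
\ddot\phi&=&c^2\Delta\phi &\hbox{in }\R\times\Omega,\\
m\ddot\delta&=&-d\dot\delta-k\delta-\rho\dot\phi &\hbox{on }\R\times\Gamma,\\
\dot\delta&=&\partial_\nu\phi &\hbox{on }\R\times\Gamma,
\end{array}
\right.
\end{equation}
for the velocity potential $\phi$ in a domain $\Omega\subset\R^n$ and the displacement $\delta$ of $\Gamma=\partial\Omega$. The functions $m,d,k$ on $\Gamma$ describe the mass, friction and stiffness of the wall, $\rho$ is the density of the fluid, and $c>0$ is constant.

\bigskip
The problem was studied by J.T. Beale and S.I. Rosencrans \cite{BR74,Be76} for continuous coefficients with the physical signs. D. Mugnolo \cite[Thm.~2.7]{Mu06} proved that it is well-posed on
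$$H^1(\Omega)\times L^2(\Omega)\times L^2(\Gamma)\times L^2(\Gamma)$$
if $\Gamma$ is smooth, all coefficients are bounded, $\rho$ and $m$ are real, and $\inf m>0$. He also settled a conjecture of \cite{GGG03} on the compactness of the resolvent.

Later work has treated neighbouring models. Mugnolo and E. Vitillaro \cite{MV24} consider membrane-like walls on uniformly $C^1$ domains, with bounded real coefficients and positive Lipschitz density. I.M. Karabash \cite{Ka26} uses Sobolev multipliers on Lipschitz boundaries as coefficients of dissipative impedance conditions, which involve no boundary oscillator. We know of no earlier necessary and sufficient condition for (ABC).

\bigskip
Our aim is to find one. We allow complex measurable coefficients, subject only to $m\ne0$ a.e.\ and $\Im(d/m)\in L^\infty(\Gamma)$. For $n\ge2$ and a compact Lipschitz boundary, we show that well-posedness on the above space forces
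\begin{equation}\tag{C}
\frac\rho m\ \hbox{ multiplies }H^{1/2}(\Gamma)\hbox{ into }L^2(\Gamma),\qquad \frac dm,\ \frac km\in L^\infty(\Gamma).
\end{equation}
Conversely, (C) implies well-posedness in each of the following cases:
\begin{enumerate}
\item[a)] $\Im(\rho/m)$ is bounded, in particular whenever the coefficients are real;
\item[b)] $\Gamma$ is $C^{1,1}$ and $n\le3$;
\item[c)] $\Gamma$ is $C^{1,1}$ and $\rho/m\in L^{2(n-1)}(\Gamma)$. This exponent cannot be lowered.
\end{enumerate}
One would expect (C) to be sufficient in general, but this is false. For every $n\ge2$ there is a Lipschitz domain on which (ABC) is ill-posed for some $\rho/m$ lying in all $L^p(\Gamma)$, $p<\infty$. For $n\ge10$, (C) is insufficient even on a smooth convex domain. We leave open whether it suffices on $C^{1,1}$ domains for $4\le n\le9$.

As in \cite{Mu06}, we reduce (ABC) to a Robin problem. Case a) then follows from known results on forms. In cases b) and c) the numerical range of the Robin operator need not lie in a parabola, and we use instead boundary estimates related to those of D. Tataru \cite{Ta98}, together with T. Kato's method of smooth perturbations \cite{Ka66}.

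\bigskip
Section~2 contains the setting, the necessity of (C), and case a). Section~3 is devoted to b) and c), and Section~4 to the counterexamples. In Section~5 we compute the essential spectrum under condition (C).

\section{General setting and well-posedness}

After rescaling $t$ and $\delta$ we may take $c=1$. The following hypotheses are in force throughout.

\st{Assumptions~2.1.}

(A$_1$) $\Omega\subset\R^n$, $n\ge2$, is a bounded or unbounded domain whose boundary $\Gamma$ is nonempty, compact and Lipschitz.

(A$_2$) $\rho,m,d,k:\Gamma\to\C$ are measurable and $m\neq0$ a.e. We put
$$\beta:=\rho/m,\qquad\gamma:=d/m,\qquad\kappa:=k/m.$$

(A$_3$) $\Im\gamma\in L^\infty(\Gamma)$.

\bigskip
Let $X:=L^2(\Omega)$, $Y:=H^1(\Omega)$ and $\dX:=L^2(\Gamma)$. We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$. Normal derivatives are defined by Green's formula, and $Y^*$ is the antidual of $Y$. The trace $Y\to\dX$ is compact and satisfies
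$$\|u\|_\dX^2\lesssim\|u\|_X\|u\|_Y.\leqno(2.1)$$
Let $\cM$ be the Banach space of all measurable $b$ on $\Gamma$ with
$$\|b\|_\cM:=\sup\{\|bu\|_\dX:\|u\|_Y\le1\}<\infty.$$
Thus (C) says that $\beta\in\cM$ and $\gamma,\kappa\in L^\infty(\Gamma)$. See \cite{MS09} for the description of such multipliers by capacities. By Sobolev's embedding, $\cM$ contains $L^{2(n-1)}(\Gamma)$ if $n\ge3$, and every $L^p(\Gamma)$ with $p>2$ if $n=2$.

The state $(\phi,\dot\phi,\delta,\dot\delta)$ evolves in $\mathcal X:=Y\times X\times\dX\times\dX$ under the operator
$$\cA(u,v,x,w):=(v,\ \Delta u,\ w,\ -\beta v-\gamma w-\kappa x),$$
$$D(\cA):=\{(u,v,x,w)\in\mathcal X: v\in Y,\ \Delta u\in X,\ \partial_\nu u=w,\ \beta v+\gamma w+\kappa x\in\dX\}.$$

\st{Definition~2.2.} The problem (ABC) is {\sl well-posed} if $\cA$ generates a strongly continuous group on $\mathcal X$.

\bigskip
In that case all data in $D(\cA)$ give a unique solution with $\phi\in C^2(\R,X)\cap C^1(\R,Y)$ and $\delta\in C^2(\R,\dX)$, which depends continuously on them. For bounded $\beta,\gamma,\kappa$, the substitution $y=w+\beta u$ turns $\cA$ into the operator matrix of \cite{Mu06}.

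For $\beta\in\cM$ and $z\in\C$ define $L_\beta(z):Y\to Y^*$ by
$$\langle L_\beta(z)u,\varphi\rangle:=\int_\Omega(\nabla u\cdot\nabla\bar\varphi+z^2u\bar\varphi)+\int_\Gamma\beta u\bar\varphi.$$
By (2.1) we have $\int_\Gamma|\beta||u|^2\lesssim\|u\|_X^{1/2}\|u\|_Y^{3/2}$. Hence, for all large $\mu>0$,
$$\Re\langle L_\beta(\mu)u,u\rangle\ge\tfrac12(\|\nabla u\|_X^2+\mu^2\|u\|_X^2).\leqno(2.2)$$
The Lax--Milgram lemma gives a compact operator $D^\beta_\mu:\dX\to Y$ such that $u=D_\mu^\beta y$ solves $\Delta u=\mu^2u$, $\partial_\nu u+\beta u=y$. The operator $N_\mu:=D^0_\mu$ exists for all $\mu\ge1$, and (2.1) yields $\|N_\mu\|\lesssim\mu^{-1/2}$. Finally, on $\bX:=Y\times X$ we consider
$$\bA_\beta(u,v):=(v,\Delta u),\qquad D(\bA_\beta):=\{u\in Y:\Delta u\in X,\ \partial_\nu u+\beta u=0\}\times Y.$$
By (2.2) this operator is closed and densely defined.

\st{Lemma~2.3.} {\sl Assume {\rm(C)}. Then {\rm(ABC)} is well-posed if and only if $\bA_\beta$ generates a strongly continuous group.}

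\begin{proof}
Fix a large $\mu$. For $U=(u,v,x,w)$ let $y:=w+\beta u$ and $u_0:=u-D_\mu^\beta y$. Then $JU:=(u_0,v,x,y)$ defines an isomorphism of $\mathcal X$ which maps $D(\cA)$ onto $D(\bA_\beta)\times\dX\times\dX$. With $y':=-\gamma w-\kappa x$ we find
$$J\cA U=(v-D_\mu^\beta y',\ \Delta u_0+\mu^2D_\mu^\beta y,\ w,\ y').$$
So $J\cA J^{-1}$ is a bounded perturbation of $\operatorname{diag}(\bA_\beta,0,0)$.
\end{proof}

\st{Proposition~2.4.} {\sl If {\rm(ABC)} is well-posed, then {\rm(C)} holds.}

\begin{proof}
There are $M,\omega>0$ such that
$$(|\Re z|-\omega)\|U\|\le M\|(z-\cA)U\|,\qquad U\in D(\cA),\ |\Re z|>\omega.\leqno(2.3)$$

{\sl Step 1.} Let $(\gamma_0,\kappa_0)$ lie in the essential range of $(\gamma,\kappa)$. Since $\Gamma$ has no atoms, there are sets $E_j$ with $0<|E_j|\to0$ on which $(\gamma,\kappa)$ is within $1/j$ of $(\gamma_0,\kappa_0)$. The unit vectors $h_j:=|E_j|^{-1/2}1_{E_j}$ tend weakly to $0$, so $N_1h_j\to0$ in $Y$. Applying (2.3) to $(bN_1h_j,0,ah_j,bh_j)$ and passing to the limit, we get
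$$(|\Re z|-\omega)\,|(a,b)|\le M\,|(za-b,\ \kappa_0a+(z+\gamma_0)b)|,\qquad a,b\in\C.$$
The choice $(a,b)=(1,z)$ shows that the roots $z_1,z_2$ of $z^2+\gamma_0z+\kappa_0$ satisfy $|\Re z_i|\le\omega$. Hence $|\Re\gamma_0|\le2\omega$, and $\gamma$ is bounded by (A$_3$). Next let $R:=2\omega+1$, $z:=z_1+R$ and $(a,b):=(z+\gamma_0,-\kappa_0)$. Then
$$|\kappa_0|\le MR\,|R+z_1-z_2|\le MR\,(R+|\gamma_0|+2|\kappa_0|^{1/2}),$$
so $\kappa$ is bounded too.

{\sl Step 2.} Let $V:=\{v\in Y:\beta v\in\dX\}$. For $v\in V$ and real $z>\omega+1$ put $w:=-\beta v/z$, $\mu:=z^{1/3}$ and $U:=(N_\mu w,v,0,w)\in D(\cA)$. Then
$$(z-\cA)U=(zN_\mu w-v,\ zv-\mu^2N_\mu w,\ -w,\ \gamma w),$$
and (2.3) gives $(z-\omega)\|w\|_\dX\lesssim z\|v\|_Y+z^{5/6}\|w\|_\dX$. Fixing $z$ large, we obtain $\|\beta v\|_\dX\lesssim\|v\|_Y$ on $V$. By Fatou's lemma $V$ is closed in $Y$.

{\sl Step 3.} It remains to show that $V=Y$. Let $Q:Y\to Y/V$ be the quotient map, and take $\chi\in C_c^\infty(\R^n)$ with $\chi=1$ near $\Gamma$. Let $f_j\to0$ weakly in $Y$ and, for a fixed $z>\omega$, put
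$$(u_j,v_j,x_j,w_j):=(z-\cA)^{-1}(f_j,0,0,0).$$
Then $f_j=zu_j-v_j$, and $v_j\in V$ by Step~1. Hence $Qf_j=zQ(\chi u_j)$. Now $u_j\to0$ weakly in $Y$, while $\Delta u_j$ and $\partial_\nu u_j$ are bounded in $X$ and $\dX$. Green's formula with the test function $|\chi|^2u_j$ and Rellich's theorem give $\chi u_j\to0$ in $Y$. So $Q$ is compact, and $V$ has finite codimension.

A nonzero functional on $Y$ that annihilates $V$ would define a nonzero distribution $T\in H^{-1}(\R^n)$. Since $\varphi V\subset V$ for all $\varphi\in C_c^\infty(\R^n)$, the products $\varphi T$ span a finite dimensional space. Thus $T$ has finite support and is a combination of derivatives of Dirac masses. For $n\ge2$ no such combination other than $0$ lies in $H^{-1}(\R^n)$.
\end{proof}

We recall a result of M. Crouzeix and A. McIntosh (\cite{Cr04}, \cite{Mc82}, see also \cite[\S~7.4]{Ha06}). Let $a$ be a continuous, $X$-elliptic sesquilinear form on $Y$ with $|\Im a(u,u)|\lesssim\|u\|_X\|u\|_Y$. Then the negative of the associated operator generates a cosine operator function with phase space $Y\times X$.

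\st{Theorem~2.5.} {\sl Let $\Im(\rho/m)\in L^\infty(\Gamma)$. Then {\rm(ABC)} is well-posed if and only if {\rm(C)} holds. This applies in particular to all real coefficients.}

\begin{proof}
Necessity is Proposition~2.4. Under (C), the form $a(u,\varphi):=\langle L_\beta(0)u,\varphi\rangle$ is continuous, and it is $X$-elliptic by (2.2). By (2.1),
$$|\Im a(u,u)|\le\|\Im\beta\|_\infty\|u\|^2_\dX\lesssim\|u\|_X\|u\|_Y.$$
So $\bA_\beta$ generates a group, and Lemma~2.3 applies.
\end{proof}

\st{Remarks~2.6.} a) The sufficiency part uses no property of $\Omega$ other than (2.1). It therefore also covers $n=1$ and noncompact, uniformly Lipschitz boundaries.

b) Some hypothesis like (A$_3$) is needed in Proposition~2.4. If $\beta=1$, $\kappa=0$ and $\gamma$ is any purely imaginary measurable function, then $\cA$ is a bounded perturbation of the skew-adjoint operator $(u,v,x,w)\mapsto(v,\Delta u-u,0,-v-\gamma w)$.

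\section{Boundary regularity and complex coefficients}

In this section we add the following hypotheses.

\st{Assumptions~3.1.}

(A$_4$) $\Gamma$ is of class $C^{1,1}$.

(A$_5$) Either $n\le3$ and $\beta\in\cM$, or $n\ge4$ and $\beta\in L^{2(n-1)}(\Gamma)$.

\bigskip
Let $H:=1-\Delta$ with Neumann boundary conditions. Then $\|H^{1/2}u\|_X=\|u\|_Y$, and the functions in $D(H)$ are $H^2$ up to the boundary \cite[Chapt.~2]{Gr85}. For $\Re z\ne0$ put $G(z):=(z^2+H)^{-1}$, which also acts from $Y^*$ to $Y$. Define $C_1,C_2:Y\to\dX$ by
$$C_1u:=u|_\Gamma,\qquad C_2u:=\beta u|_\Gamma.$$

The first estimate below is a form of Tataru's trace bound \cite{Ta98}. A proof of that bound by energy identities on smooth domains is given in \cite{BHT18}. For the second estimate we reflect across $\Gamma$, as is done for spectral clusters in \cite{SS07,Bl13}, and then use the free resolvent. The kernel comparison for $n\le3$ goes back to \cite{Ka66}.

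\st{Lemma~3.2.} {\sl For $\sigma:=|\Re z|\ge1$ we have
$$\|C_1G(z)\|_{X\to\dX}\lesssim|z|^{-2/3}\sigma^{-5/6},\qquad\|C_2G(z)\|_{X\to\dX}\lesssim|z|^{-1/3}\sigma^{-2/3}.$$}

\begin{proof}
We may take $z=\sigma+i\lambda$. Put $\Lambda:=|z|$ and $\varepsilon:=(\Lambda^2\sigma)^{-1/3}$, so that $\varepsilon\ge1/\Lambda$ and $\Lambda\sigma\le\varepsilon^{-2}$. For $u\in D(H)$ with $\|(z^2+H)u\|_X\le\Lambda\sigma$ we must show that
$$\|u\|_\dX^2\lesssim\varepsilon^{-1},\qquad\|\beta u\|_\dX\lesssim\varepsilon^{-1}.\leqno(3.1)$$
Since $|z^2+s^2|\ge\sigma\max\{\Lambda,s\}$ for $s\ge0$, the spectral theorem gives $\|u\|_X\le1$ and $\|u\|_Y\le\Lambda$. Also $f:=(\Delta+\lambda^2)u$ satisfies $\|f\|_X\lesssim\Lambda\sigma$. If $\sigma\ge\Lambda/2$, or if $\varepsilon$ is bounded away from $0$, then $\varepsilon^{-1}\approx\Lambda$, and (3.1) follows from (2.1) and $\beta\in\cM$. So let $\varepsilon$ be small and $|\lambda|\approx\Lambda$.

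{\sl Step 1.} Let $r$ be the signed distance to $\Gamma$, positive in $\Omega$. Near $\Gamma$ the field $e:=\nabla r$ is Lipschitz. We write $\partial_e:=e\cdot\nabla$. Fix a smooth $\eta:[0,\infty)\to[0,1]$ which equals $1$ on $[0,\frac12]$ and has support in $[0,1)$. Let
$$\theta(s):=\varepsilon^{-1}\int_0^s\eta(t/2\varepsilon)^2\,dt,\qquad V:=\chi\,\theta(r)\,e,$$
where $\chi$ is a fixed real cutoff that equals $1$ near $\Gamma$ and is supported in a tubular neighbourhood. Then $V$ is uniformly bounded, $V=0$ on $\Gamma$, and $DV=\theta'(r)\,e\otimes e+O(1)$. Rellich's identity reads
$$2\Re\int_\Omega f\,V\cdot\nabla\bar u=\int_\Omega(|\nabla u|^2-\lambda^2|u|^2)\operatorname{div}V-2\Re\int_\Omega (DV\,\nabla u)\cdot\nabla\bar u.$$
Combining it with Green's formula, we get
\begin{align*}
2\int_\Omega\theta'(r)|\partial_eu|^2&=\int_\Omega\theta'(r)(|\nabla u|^2-\lambda^2|u|^2)+O(\Lambda^2\sigma)\\
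&=-\int_\Omega\theta'(r)f\bar u-\int_\Omega\theta''(r)\,\bar u\,\partial_eu+O(\varepsilon^{-3}).
\end{align*}
The first integral in the last line is $O(\Lambda\sigma/\varepsilon)=O(\varepsilon^{-3})$. Since $|\theta''|\lesssim\varepsilon^{-3/2}(\theta')^{1/2}$, the second is at most $\int_\Omega\theta'(r)|\partial_eu|^2+O(\varepsilon^{-3})$ in modulus. As $\theta'=1/\varepsilon$ on $[0,\varepsilon]$, we conclude that $\|\partial_eu\|_{L^2(\{0<r<\varepsilon\})}\lesssim\varepsilon^{-1}$.

The function $v:=\eta(r/\varepsilon)u\in D(H)$ has the same trace as $u$ and therefore satisfies
$$\|v\|_X\le1,\quad\|\nabla v\|_X\lesssim\Lambda,\quad\|\partial_ev\|_X\lesssim\varepsilon^{-1},\quad\|(\Delta+\lambda^2)v\|_X\lesssim\varepsilon^{-2}.\leqno(3.2)$$
The divergence theorem, applied to $|v|^qe$ with $q\ge2$, gives
$$\int_\Gamma|u|^q\lesssim\|v\|_{L^{2(q-1)}(\Omega)}^{q-1}\big(\|\partial_ev\|_X+\|v\|_X\big)\lesssim\varepsilon^{-1}\|v\|_{L^{2(q-1)}(\Omega)}^{q-1}.\leqno(3.3)$$
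For $q=2$ this is the first estimate in (3.1).

{\sl Step 2.} The reflection $x\mapsto x-2r(x)e(x)$ is bi-Lipschitz near $\Gamma$. Its differential is $I-2e\otimes e+O(|r|)$, which is orthogonal up to $O(\varepsilon)$ on the support of $v$. Let $\tilde v\in H^1(\R^n)$ be the extension of $v$ by even reflection. Change variables in the integral over $\R^n\setminus\Omega$, and use $\partial_\nu v=0$, (3.2) and $\varepsilon\Lambda^2\le\varepsilon^{-2}$. This yields, for $\varphi\in H^1(\R^n)$,
$$\Big|\int_{\R^n}(\nabla\tilde v\cdot\nabla\bar\varphi-\lambda^2\tilde v\bar\varphi)\Big|\lesssim\varepsilon^{-2}\big(\|\varphi\|_2+\Lambda^{-1}\|\nabla\varphi\|_2\big).$$
Write $\tilde v=v_0+v_1$, where $v_0$ and $v_1$ have Fourier support in $\{|\xi|\le2\Lambda\}$ and in its complement. Put $W:=(\Lambda\varepsilon^2)^{-1}$, so that $1\le W\le\Lambda$, and $\zeta:=W+i\lambda$. Testing with $\varphi=v_1$ and with $\varphi=(\Delta+\lambda^2)v_0$, we obtain
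$$\|v_1\|_{H^1}\lesssim W\le\varepsilon^{-1},\qquad\|(\zeta^2-\Delta)v_0\|_2\lesssim\varepsilon^{-2},\qquad|\Im\zeta^2|\approx\varepsilon^{-2}.\leqno(3.4)$$

{\sl Step 3.} Let $G_\zeta:=(\zeta^2-\Delta)^{-1}$ on $\R^n$. For $n\le3$ define $T:H^1(\R^n)\to\dX$ by $T\varphi:=\beta\varphi|_\Gamma$. For $n\ge4$ let $T$ be the embedding of $H^1(\R^n)$ into $L^{2n/(n-2)}(\R^n)$. In both cases
$$\|TG_\zeta T^*\|\lesssim1\qquad\hbox{uniformly for }\Re\zeta\ge1.$$
For $n\ge4$ this is the uniform Sobolev inequality of \cite{KRS87}. For $n=3$ and $n=2$ the kernel of $G_\zeta$ is, respectively,
$$\frac{e^{-\zeta|x|}}{4\pi|x|}\qquad\hbox{and}\qquad\frac1{2\pi}\int_0^\infty e^{-\zeta|x|\cosh t}\,dt.$$
Its modulus is dominated by the kernel of $G_1$, so $\|TG_\zeta T^*\|\le\|T_1G_1T_1^*\|$ with $T_1\varphi:=|\beta|\varphi|_\Gamma$. The latter norm is finite because $\beta\in\cM$.

The resolvent identity gives $|\Im\zeta^2|\,\|G_\zeta^*T^*h\|_2^2=|\Im\langle TG_\zeta T^*h,h\rangle|$. Hence $TG_\zeta$ has norm $O(\varepsilon)$ on $L^2(\R^n)$, and (3.4) yields $\|T\tilde v\|\lesssim\varepsilon^{-1}$. For $n\le3$ this is the second estimate in (3.1). For $n\ge4$ take $q=\frac{2(n-1)}{n-2}$ in (3.3). Then $2(q-1)=\frac{2n}{n-2}$, so $\|u\|_{L^q(\Gamma)}\lesssim\varepsilon^{-1}$. H\"older's inequality completes the proof.
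\end{proof}

Let $\bA_\beta'(u,v):=\bA_\beta(u,v)-(0,u)$. Then $\bA_0'=iS$, where $S$ is self-adjoint on $\bX$ and $|S|=\operatorname{diag}(H^{1/2},H^{1/2})\ge1$. Its resolvent is
$$R(z)(f,g):=(z-iS)^{-1}(f,g)=\big(G(z)(zf+g),\ G(z)(zg-Hf)\big).$$
Put $\cC_1(u,v):=C_1v$ on $D(S)$ and $\cC_2(u,v):=C_2u$ on $\bX$. Then $\cC_2$ is bounded, and (2.1) gives
$$\|\cC_1U\|^2\lesssim\|U\|\,\|SU\|.\leqno(3.5)$$

\st{Lemma~3.3.} {\sl For $\sigma:=|\Re z|\ge1$ we have
$$\|\cC_1R(z)\|\lesssim|z|^{1/3}\sigma^{-5/6},\qquad\|\cC_2R(z)\|\lesssim|z|^{-1/3}\sigma^{-2/3}.\leqno(3.6)$$
Moreover, with $\alpha_1:=-\frac13$ and $\alpha_2:=\frac13$,
$$\int_\R|z|^{2\alpha_j}\|\cC_jR(z)F\|^2\,d\lambda\lesssim\|F\|^2,\qquad F\in\bX,\ j=1,2,\leqno(3.7)$$
uniformly along the lines $z=\pm\sigma+i\lambda$, $\sigma\ge1$.}

\begin{proof}
We split $F=(f,g)$ by spectral projections of $|S|$. Where $|S|\le2|z|$ we have $\|zg-Hf\|_X\lesssim|z|\|F\|$, and Lemma~3.2 gives the first bound. Where $|S|>2|z|$ we have $\|R(z)F\|\le\|F\|/|z|$ and $\|SR(z)F\|\le2\|F\|$, so (3.5) gives the better bound $|z|^{-1/2}$. Likewise, where $|S|\ge|z|/2$ we have $\|zf+g\|_X\lesssim\|F\|$, and Lemma~3.2 gives the second bound. Where $|S|<|z|/2$ we have $\|R(z)F\|\le2\|F\|/|z|$. This proves (3.6).

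By Fatou's lemma it is enough to prove (3.7) for $F$ with bounded spectral support. Let $T_j:=\cC_j|S|^{\alpha_j}$. By (3.6) at $z=1+is$, the operator $T_j$ is bounded on the spectral subspace of $S$ for $[s-1,s+1]$, uniformly in $s\in\R$. Choose $\psi$ with $\hat\psi\in C_c^\infty(-1,1)$ and $|\psi|\ge1$ on $[0,1]$. Plancherel's theorem yields
$$\int_0^1\|T_je^{itS}F\|^2dt\lesssim\int_\R\|T_j\hat\psi(s-S)F\|^2ds\lesssim\int_\R\|\hat\psi(s-S)F\|^2ds\lesssim\|F\|^2.$$
The same bound holds on every unit interval. By Plancherel's theorem again,
$$\int_\R\|T_jR(z)F\|^2d\lambda=2\pi\int_0^\infty e^{-2\sigma t}\|T_je^{\pm itS}F\|^2dt\lesssim\|F\|^2.$$
Now $|z|^{\alpha_j}\cC_jR(z)=T_jR(z)+\cC_j\,p_j(S)$, where $p_j(s):=(|z|^{\alpha_j}-|s|^{\alpha_j})/(z-is)$. From $|z-is|\ge\big||z|-|s|\big|$ we get
$$|p_2(s)|\le(|z|^{2/3}+|s|^{2/3})^{-1},\qquad|p_1(s)|=|zs|^{-1/3}|p_2(s)|.$$
Thus $\|p_2(S)\|\le|z|^{-2/3}$, $\|p_1(S)\|\le|z|^{-1}$ and $\|Sp_1(S)\|\le|z|^{-1/3}$. In view of (3.5), $\|\cC_j\,p_j(S)\|\lesssim|z|^{-2/3}$ for both $j$. This is square integrable in $\lambda$, uniformly for $\sigma\ge1$.
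\end{proof}

We shall use the generation theorem of \cite{Go99,SF00}. It states that a closed, densely defined operator $B$ on a Hilbert space generates a bounded strongly continuous semigroup if its resolvent exists for $\Re z>0$ and, for every $F$,
$$\sup_{\sigma>0}\ \sigma\int_\R\big(\|R(\sigma+i\lambda,B)F\|^2+\|R(\sigma+i\lambda,B)^*F\|^2\big)\,d\lambda<\infty.$$

\st{Theorem~3.4.} {\sl Let $\Gamma$ be of class $C^{1,1}$, and let $\rho/m$ be complex valued.

i) If $n\le3$, then {\rm(ABC)} is well-posed if and only if {\rm(C)} holds.

ii) If $n\ge4$ and $\rho/m\in L^{2(n-1)}(\Gamma)$, then {\rm(ABC)} is well-posed if and only if $d/m$ and $k/m$ are bounded.}

\begin{proof}
By Proposition~2.4 and Lemma~2.3 it suffices to show that $\bA_\beta'$ generates a group under Assumptions~3.1. For $z=\sigma+i\lambda$, $\sigma\ge1$, put
$$P(z)h:=\big(G(z)C_1^*h,\ zG(z)C_1^*h\big),\qquad K(z):=\cC_2P(z)=C_2G(z)C_1^*.$$
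The formula for $R(z)$ and the identity $R(z)^*=-R(-\bar z)$ show that $P(z)^*=\cC_1R(z)^*$. By (3.6), $\|P(z)\|\lesssim|z|^{1/3}\sigma^{-5/6}$. In particular $K(z)\to0$ as $\sigma\to\infty$ with $\lambda$ fixed. Lemma~3.2 gives
$$\|K'(z)\|=2|z|\,\big\|C_2G(z)\,(C_1G(\bar z))^*\big\|\lesssim\sigma^{-3/2},$$
and integration in $\sigma$ yields $\|K(z)\|\lesssim\sigma^{-1/2}$. Choose $\tau\ge1$ such that $\|K(z)\|\le\frac12$ for $\sigma\ge\tau$.

The equation $(z-\bA_\beta')(u,v)=(f,g)$ is equivalent to $v=zu-f$ together with $(z^2+H)u+C_1^*C_2u=zf+g$ in $Y^*$. Solving first for $C_2u$, we see that for $\sigma\ge\tau$ the resolvent exists and equals
$$R(z,\bA_\beta')=R(z)-E(z),\qquad E(z):=P(z)(I+K(z))^{-1}\cC_2R(z).$$
By (3.6),
$$\|E(z)F\|\lesssim\sigma^{-5/6}|z|^{1/3}\|\cC_2R(z)F\|,\qquad\|E(z)^*F\|\lesssim\sigma^{-2/3}|z|^{-1/3}\|\cC_1R(-\bar z)F\|.$$
By (3.7), the squares of both expressions have $\lambda$-integrals $\lesssim\sigma^{-4/3}\|F\|^2$. The corresponding integrals for $R(z)$ equal $\pi\sigma^{-1}\|F\|^2$. Hence $\bA_\beta'-\tau$ generates a semigroup. The map $(u,v)\mapsto(u,-v)$ conjugates $\bA'_\beta$ to $-\bA_\beta'$, so $\bA_\beta'$ generates a group.
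\end{proof}

\st{Corollary~3.5.} {\sl Let $\Gamma$ be of class $C^{1,1}$ and $\gamma,\kappa\in L^\infty(\Gamma)$. Then {\rm(ABC)} is well-posed for every complex $\beta\in L^p(\Gamma)$ if and only if $p\ge2(n-1)$ in the case $n\ge3$, and if and only if $p>2$ in the case $n=2$.}

\begin{proof}
Sufficiency follows from Theorem~3.4. If $p<2(n-1)$, take $x_0\in\Gamma$ and $\frac12<a<\frac{n-1}p$. The function $|x-x_0|^{-a}$ lies in $L^p(\Gamma)$, but testing it on bump functions shrinking to $x_0$ shows that it is not in $\cM$. Also $L^2(\Gamma)\not\subset\cM$, since there are unbounded traces. Now apply Proposition~2.4.
\end{proof}

\section{Ill-posed problems}

We now show that (C) is not sufficient in general. In this section $\Omega$ is bounded, $m=1$ and $d=k=0$, so that $\beta=\rho$. For $\mu\ge1$ let $\|u\|_\mu:=\|u\|_X+\mu^{-1}\|\nabla u\|_X$, and let $\|\cdot\|_\mu^*$ be the dual norm on $Y^*$. Both examples rest on the following criterion.

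\st{Lemma~4.1.} {\sl Let $(b_j)$ be a bounded sequence of nonnegative functions in $\cM$. Suppose that for all large $j$ there are $\lambda_j\ge j$ and $u_j\in Y$, $\|u_j\|_X=1$, such that

i) $\|L_0(i\lambda_j)u_j\|^*_{\lambda_j}\lesssim\lambda_j$;

ii) $b_lu_j=0$ on $\Gamma$ for $l<j$;

iii) $(j\lambda_j)^{-1}\int_\Gamma b_j|u_j|^2\to\infty$.

\noindent Then {\rm(ABC)} is ill-posed for $\beta_a:=\sum_ja_jb_j\in\cM$ with some complex sequence $a\in\ell^1$.}

\begin{proof}
Suppose first that $\bA_\beta$ generates a group. We claim that, for some $N$,
$$|z|\Re z\;\|u\|_{|z|}\le N\,\|L_\beta(z)u\|^*_{|z|}\qquad\hbox{for all }u\in Y,\ \Re z\ge N.\leqno(4.1)$$
Indeed, let $h:=L_\beta(z)u$ and $\tilde u:=L_\beta(|z|)^{-1}h$. By (2.2), $\|\tilde u\|_{|z|}\lesssim|z|^{-2}\|h\|^*_{|z|}$. Moreover $g:=L_\beta(z)(u-\tilde u)=(|z|^2-z^2)\tilde u$ lies in $X$, and $\|g\|_X\lesssim\|h\|^*_{|z|}$. Since $R(z,\bA_\beta)(0,g)=(u-\tilde u,\,z(u-\tilde u))$, the Hille--Yosida estimate proves (4.1). Conversely, (4.1) makes $L_\beta(z)$ invertible, because it is a compact perturbation of a coercive operator.

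Assume that all $\beta_a$ give well-posed problems. By Lemma~2.3, the closed sets $\{a\in\ell^1:(4.1)\hbox{ holds for }\beta_a\}$, $N=1,2,\dots$, then cover $\ell^1$. By Baire's theorem one of them contains a closed ball of radius $r>0$ around a finitely supported sequence $a$.

For large $j$ put $z_j:=j+i\lambda_j$ and $L:=L_{\beta_a}(z_j)$. Let $B_j:Y\to Y^*$ be given by the form $\int_\Gamma b_ju\bar\varphi$, and use the norms with parameter $|z_j|\approx\lambda_j$. The function $t\mapsto(L+tB_j)^{-1}$ is holomorphic and bounded by $N/(j\lambda_j)$ for $|t|\le r$. Cauchy's estimate gives
$$\|L^{-1}B_jL^{-1}\|\le N/(rj\lambda_j).$$
By i) and ii), both $Lu_j$ and $L^*u_j$ have norm $O(j\lambda_j)$. Therefore
$$\int_\Gamma b_j|u_j|^2\le\|L^*u_j\|\;\|L^{-1}B_jL^{-1}\|\;\|Lu_j\|\lesssim j\lambda_j,$$
which contradicts iii).
\end{proof}

Our first example uses the surface waves carried by a periodic rigid wall, cf.\ \cite{LM02}. We construct the one we need directly. From now on $\chi\in C_c^\infty(-1,1)$ is real and equals $1$ on $[-\frac12,\frac12]$.

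\st{Theorem~4.2.} {\sl For every $n\ge2$ there are a bounded Lipschitz domain $\Omega\subset\R^n$ and $\beta\in\bigcap_{p<\infty}L^p(\Gamma)$ for which {\rm(ABC)} is ill-posed.}

\begin{proof}
{\sl Step 1.} Let $h(s):=2\operatorname{dist}(s,\Z)-1$, $\Pi:=\{(s,t)\in\R^2:t>h(s)\}$ and $\Pi_0:=\Pi\cap\{0<s<\frac12\}$. Let $Y_0$ and $Y_1$ consist of the functions in $H^1(\Pi_0)$ that vanish on $\{s=0\}$ and on $\{s=\frac12\}$, respectively. The one-dimensional Poincar\'e inequality on horizontal segments gives $\int|\partial_s\varphi|^2\ge\pi^2\int|\varphi|^2$. This holds with integrals over $\Pi_0$ if $\varphi\in Y_0$, and over $\Pi_0\cap\{t>0\}$ if $\varphi\in Y_1$.

Thus the Laplacian with form domain $Y_1$ has no essential spectrum below $\pi^2$. The function $\max\{-t,0\}\in Y_1$ has Rayleigh quotient $6<\pi^2$. So there is an eigenvalue $\mu\in(0,6]$ with a real eigenfunction $\psi\in Y_1$. Separation of variables shows that $\psi$ and $\nabla\psi$ decay exponentially as $t\to\infty$. By unique continuation, the trace of $\psi$ on $\{t=h(s)\}$ is not zero.

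Put $q(u,\varphi):=\int(\nabla u\cdot\nabla\varphi-\mu u\varphi)$. Since $\mu<\pi^2$, the form $q$ is coercive on the real functions in $Y_0$. Hence there is a real $\vartheta\in Y_0$ with
$$q(\vartheta,\varphi)=\int(\varphi\,\partial_s\psi-\psi\,\partial_s\varphi)\leqno(4.2)$$
for all $\varphi\in Y_0$. Extend $\psi$ to $\Pi$ so that it is even about $s=0$ and odd about $s=\frac12$. Extend $\vartheta$ with the opposite parities. By these symmetries, (4.2) and $q(\psi,\varphi)=0$ hold on $\Pi$ for all $\varphi\in H^1(\Pi)$ of bounded support.

For large $L$ let $\xi(s):=\chi(s/L)$. Then
\begin{align*}
q(\xi\psi,\varphi)&=q(\psi,\xi\varphi)+\int\xi'(\psi\,\partial_s\varphi-\varphi\,\partial_s\psi),\\
q(\xi'\vartheta,\varphi)&=q(\vartheta,\xi'\varphi)+\int\xi''(\vartheta\,\partial_s\varphi-\varphi\,\partial_s\vartheta).
\end{align*}
When we add these and use (4.2), the terms with $\xi'$ cancel:
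$$q(\xi\psi+\xi'\vartheta,\varphi)=\int\xi''(\vartheta\,\partial_s\varphi-\varphi\,\partial_s\vartheta-\psi\varphi).$$
On $\Pi\times\R^{n-2}$ define
$$U_L(s,t,y):=(\xi\psi+\xi'\vartheta)\,\chi(t/L)\prod_{i=1}^{n-2}\chi(y_i/L).$$
The squared $L^2$-norms of $U_L$ and of its trace are both $\approx L^{n-1}$. The cutoffs produce relative errors $O(L^{-2})$. For the cutoff in $t$ this follows from the decay of $\psi$ and from $\xi'=O(L^{-1})$. Hence, with $q$ now taken over $\Pi\times\R^{n-2}$,
$$|q(U_L,\varphi)|\lesssim L^{-2}\|U_L\|_2\|\varphi\|_{H^1},\leqno(4.3)$$
where the last norm is only needed on the box $|s|,|t|,|y_i|<L$.

{\sl Step 2.} Let $Q_j\subset\R^{n-1}$ be the cube with centre $c_j:=(2^{-j},0,\dots,0)$ and half side $l_j:=2^{-j-4}$, and let $p_j:=2^{-j}l_j$. The doubled cubes are disjoint. Using cutoffs with gradient $O(1/l_j)$, we find a Lipschitz function $g\le0$ which equals $p_jh((x_1-2^{-j})/p_j)$ on $Q_j$ for every $j\ge1$. Put
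$$\Omega:=\{(x',x_n):x'\in(-2,2)^{n-1},\ g(x')<x_n<1\}.$$
Let $u_j$ be obtained from $U_{2^j}$ by a dilation with factor $p_j$, a translation to $(c_j,0)$ and normalization in $X$; here $s$ corresponds to $x_1$ and $t$ to $x_n$. Let $\lambda_j:=\sqrt\mu/p_j\approx4^j$. Rescaling (4.3) gives
$$\|L_0(i\lambda_j)u_j\|^*_{\lambda_j}\lesssim l_j^{-2}\approx\lambda_j,\qquad\hbox{while}\qquad\|u_j\|_\dX^2\approx\lambda_j.$$
Let $b_j$ be $j^2$ times the indicator function of the graph of $g$ over $Q_j$. For each $p<\infty$ the sequence $(b_j)$ is bounded in $L^p(\Gamma)$, and so it is bounded in $\cM$. Since $\int_\Gamma b_j|u_j|^2\approx j^2\lambda_j$, Lemma~4.1 applies.
\end{proof}

Thus boundedness of $\Im\beta$ in Theorem~2.5 cannot be replaced by any $L^p$-condition with $p<\infty$.

The second example combines whispering gallery modes with lattice points on spheres. The lattice construction is adapted from examples for the Fourier decay of measures, see \cite{LR19} and, for the use of a thin slab, \cite{Du20}.

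\st{Theorem~4.3.} {\sl For every $n\ge10$ there are a bounded convex domain $\Omega\subset\R^n$ with $C^\infty$ boundary and $\beta\in\cM$ for which {\rm(ABC)} is ill-posed.}

\begin{proof}
Let $D:=n-3\ge7$, and write points as $(x,s,y)\in\R^2\times\R\times\R^D$. Take
$$\Omega:=\{|x|^2+\Phi(s^2+|y|^2)<1\},$$
where $\Phi$ is smooth, convex, nondecreasing and unbounded, and vanishes on $[0,1]$. For $s^2+|y|^2<1$ this is a cylinder over the unit disc. Given $j$, put
$$N:=2^j,\qquad l:=N^{2D},\qquad M:=l/N,\qquad\tau:=l^{-1/2}=N^{-D}.$$

Let $\omega_l$ be the first positive zero of $J_l'$. Let $e_l$ be the $L^2$-normalized multiple of the Neumann eigenfunction $J_l(\omega_l|x|)e^{il\arg x}$ of the disc. It is classical that $\omega_l-l\approx l^{1/3}$, and that on the unit circle
$$|e_l|^2=\pi^{-1}(1-l^2/\omega_l^2)^{-1}\approx l^{2/3},$$
cf.\ \cite[\S~1.1]{BHT18}. By the pigeonhole principle there is $R\le N$ such that $\Sigma:=\{\xi\in\Z^D:|\xi|=R\}$ has $\#\Sigma\gtrsim N^{D-2}$ elements. The function $F(y):=\sum_{\xi\in\Sigma}e^{iM\xi\cdot y}$ has period $2\pi/M$ in each variable and mean square $\#\Sigma$. Moreover $|F(y)|\ge\frac12\#\Sigma$ on the set $Z$ of points within distance $1/l$ of $\frac{2\pi}M\Z^D$.

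Let $u_j$ be the normalization in $X$ of
$$e_l(x)\,\chi\big((s-2^{-j-2})/\tau\big)\,\chi(2|y|)\,F(y),$$
and let $\lambda_j^2:=\omega_l^2+M^2R^2\approx l^2$. Then $\partial_\nu u_j=0$ and $\|(\Delta+\lambda_j^2)u_j\|_X\lesssim\tau^{-2}+l\approx\lambda_j$. The supports of the $u_j$ are disjoint. Consider
$$E_j:=\{|x|=1,\ |s-2^{-j-2}|\le\tau/2,\ y\in Z,\ |y|\le1/4\}\subset\Gamma.$$
Since $Z$ has density $\approx N^{-D}$,
$$\int_{E_j}|u_j|^2\gtrsim l^{2/3}N^{-D}\,\#\Sigma\gtrsim l^{2/3-1/D}.\leqno(4.4)$$

We next estimate the surface measure of $E_j\cap B_r$, where $B_r$ is any ball of radius $r\lesssim1$. Up to a constant it is at most $r^{n-1}$ for $r\le1/l$, at most $r^2l^{-D}$ for $1/l\le r\le1/M$, and at most $r\tau r^DN^{-D}$ for $r\ge1/M$. As $n-2=D+1$ and $\tau N^{-D}=1/l$, in all three cases
$$|E_j\cap B_r|\lesssim r^{n-2}\min\{r,1/l\}.$$
Summing over dyadic $r$, we get
$$\sup_{p\in\R^n}\int_{E_j}|p-p'|^{2-n}\,dp'\lesssim l^{-1}\log l.$$
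The kernel of $(1-\Delta)^{-1}$ on $\R^n$ is $O(|p-p'|^{2-n})$. By Schur's test, the restriction $H^1(\R^n)\to L^2(E_j)$ has squared norm $O(l^{-1}\log l)$. Since $\Omega$ is an extension domain, $b_j:=(l/\log l)^{1/2}1_{E_j}$ is bounded in $\cM$. Finally, (4.4) and $D\ge7$ give
$$\frac1{j\lambda_j}\int_\Gamma b_j|u_j|^2\gtrsim\frac{l^{1/6-1/D}}{j\sqrt{\log l}}\to\infty,$$
and Lemma~4.1 applies.
\end{proof}

\section{Spectral theory}

We conclude by extending Beale's description of the essential spectrum \cite[\S~3]{Be76}, and the non-compactness result \cite[Cor.~3.13]{Mu06}, to all coefficients satisfying (C). Here $\sigma_{\rm ess}(\cA)$ is the set of those $z$ for which $z-\cA$ is not Fredholm.

\st{Proposition~5.1.} {\sl Let $\Omega$ be a bounded Lipschitz domain, and assume {\rm(C)}. Then
$$\sigma_{\rm ess}(\cA)=\big\{z\in\C:\operatorname*{ess\,inf}_\Gamma|z^2+\gamma z+\kappa|=0\big\}\ne\emptyset.$$
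In particular, $\cA$ does not have compact resolvent.}

\begin{proof}
With $g:=u-\Delta u$, the map $(u,v,x,w)\mapsto(g,v,x,w)$ is an isomorphism from $D(\cA)$, with the graph norm, onto $X\times Y\times\dX\times\dX$. Both $u=(1-\Delta)^{-1}g+N_1w\in Y$, with the Neumann resolvent, and $v\in X$ depend compactly on these variables. Up to a compact operator, $z-\cA$ is therefore
$$(g,v,x,w)\mapsto\big(-v,\ g,\ zx-w,\ \kappa x+(z+\gamma)w+\beta v\big).$$
This triangular operator is Fredholm if and only if multiplication by
$$\begin{pmatrix}z&-1\\ \kappa&z+\gamma\end{pmatrix}$$
is Fredholm on $\dX\times\dX$. If the determinant is essentially bounded away from $0$, this multiplication is invertible. Otherwise, normalized indicator functions of small sets provide a weakly null sequence of approximate null vectors, as in Proposition~2.4. Any point of the essential range of $(\gamma,\kappa)$ yields a value of $z$ of the second kind.
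\end{proof}

\end{document}
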